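\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pol}[2]{\binom{#1}{#2}\rightarrow\binom{#1}{#2}}
\newcommand{\npol}[2]{\binom{#1}{#2}\nrightarrow\binom{#1}{#2}}

\title[The least Mahlo cardinal and the strong polarized relation]{The least Mahlo cardinal can satisfy the strong polarized partition relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a partially supercompact cardinal, we show that the least Mahlo cardinal $\kappa$ can satisfy $\pol{\kappa^+}{\kappa}_\theta$ for every $\theta<\kappa$. This settles the problem of whether the strong polarized relation can hold at an inaccessible cardinal that is not weakly compact. The least Mahlo cardinal can even be the first infinite cardinal with this property, and a proper class of Mahlo cardinals can all have it in a universe without weakly compact cardinals. In the other direction, we prove in ZFC that the relation fails at every successor cardinal $\mu^+$ for $\mu$ colors, and that it fails there for two colors if $2^\mu=\mu^+$.
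\end{abstract}

\maketitle

\section{Introduction}

We shall show that the strong polarized partition relation can hold far below the least weakly compact cardinal. The relation $\pol{\lambda}{\kappa}_\theta$ asserts that every coloring $f:\lambda\times\kappa\to\theta$ is constant on a rectangle $B\times X$ with $|B|=\lambda$ and $|X|=\kappa$. The \emph{strong polarized relation at $\kappa$} is the case $\lambda=\kappa^+$ and $\theta=2$. Inaccessible will always mean strongly inaccessible.

\begin{maintheorem}
If $\kappa$ is $2^{\kappa^+}$-supercompact, then in some forcing extension $\kappa$ is the least Mahlo cardinal and $\pol{\kappa^+}{\kappa}_\theta$ holds for every $\theta<\kappa$.
\end{maintheorem}

By contrast, no successor cardinal can have this partition property. In particular, ZFC refutes $\pol{\aleph_2}{\aleph_1}_{\aleph_0}$, and the continuum hypothesis refutes $\pol{\aleph_2}{\aleph_1}_2$, whatever the value of $2^{\aleph_1}$.

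Theorem \ref{T.Least} proves the main theorem in a more general form. Theorem \ref{T.First} adds the GCH below $\kappa$, and theorem \ref{T.Every} treats all Mahlo cardinals at once. The negative results are in theorem \ref{T.Successor}. Two cases remain open, and we state them at the end.

Erd\H os, Hajnal and Rado \cite{EHR} proved that the strong polarized relation fails at every infinite $\kappa$ with $2^\kappa=\kappa^+$. Garti and Shelah \cite{GS12,GS14} obtained it consistently at singular and at supercompact cardinals. At a regular cardinal it follows from $\mathfrak s_\kappa>\kappa^+$, where $\mathfrak s_\kappa$ is the splitting number, and this inequality can be forced at a supercompact cardinal by an argument of Kamo (see \cite{Zap}). But for uncountable regular $\kappa$, Suzuki \cite{Suz} showed that $\mathfrak s_\kappa>\kappa$ implies weak compactness. Garti \cite{Gar} records as open whether the relation can hold at an inaccessible cardinal that is not weakly compact, and the main theorem answers this. He also discusses the problem for successor cardinals, noting that $\pol{\aleph_2}{\aleph_1}_{\aleph_0}$ would require large cardinals by \cite{DL}.

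Our construction follows the plan by which Cody, Gitik, Hamkins and Schanker \cite{CGHS} made the least weakly compact cardinal weakly measurable. One destroys each smaller large cardinal $\alpha$ by a forcing of size $\alpha$, but omits that factor at $\kappa$. At $\kappa$ one uses a long $\kappa^+$-c.c.\ forcing, so that every family of $\kappa^+$ sets lies in a proper part of the extension. The embedding lifts once a generic for the omitted factor is supplied. In \cite{CGHS} that factor adds a Souslin tree, and by an observation of Kunen \cite{Kun} a spare Cohen set supplies it. Our factor destroys the Mahloness of $\kappa$, so the final model cannot supply it. We use only that it has $\kappa$ conditions, while there are $\kappa^+$ sets to be measured.

\section{How to turn a generic ultrafilter into a rectangle}

Let $\kappa$ be inaccessible. A family of subsets of $\kappa$ is \emph{centered} if any fewer than $\kappa$ of its members have unbounded intersection. A \emph{pseudo-intersection} of the family is an unbounded $X\subseteq\kappa$ such that $X\setminus A$ is bounded for each member $A$. Given $f:\mu\times\kappa\to\theta$, write
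\[A_{\beta,i}=\{\gamma<\kappa\mid f(\beta,\gamma)=i\}.\]
A \emph{selector} for $f$, possibly lying in a forcing extension, is a function $\sigma:\mu\to\theta$ such that $\bigcap_{\beta\in b}A_{\beta,\sigma(\beta)}$ is unbounded for every ground model set $b\subseteq\mu$ of size less than $\kappa$.

Suppose that $U$ is a uniform ultrafilter on the ground model subsets of $\kappa$, closed under intersections of ground model sequences of length less than $\kappa$. If $\theta<\kappa$, then $U$ gives a selector: let $\sigma(\beta)$ be the $i$ with $A_{\beta,i}\in U$. The next lemma shows that it does no harm if $U$ exists only in a small extension. Using a generic ultrafilter to thin out the rows of a polarized partition is an idea familiar from Laver's work \cite{Lav82}.

\begin{lemma}\label{L.Rectangle}
Suppose that $\kappa$ is inaccessible, that $\theta<\kappa<\cf\mu$, and that every centered family of at most $\mu$ subsets of $\kappa$ has a pseudo-intersection. If some forcing of size at most $\kappa$ adds a selector for $f:\mu\times\kappa\to\theta$, then $f$ is constant on a rectangle $B\times X$ with $|B|=\mu$ and $|X|=\kappa$.
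\end{lemma}

\begin{proof}
Work below a condition forcing that $\dot\sigma$ is a selector. For each $\beta<\mu$ choose a condition $q_\beta$ and a color $i_\beta$ with $q_\beta\Vdash\dot\sigma(\beta)=i_\beta$. There are at most $\kappa$ such pairs and $\cf\mu>\kappa$, so one pair $(q,i)$ serves for all $\beta$ in some set $B_0$ of size $\mu$.

If $b\subseteq B_0$ has size less than $\kappa$, then $q$ forces that the ground model set $\bigcap_{\beta\in b}A_{\beta,i}$ is unbounded, and so it is unbounded. Thus $\{A_{\beta,i}\mid\beta\in B_0\}$ is centered and has a pseudo-intersection $Y$. Using $\cf\mu>\kappa$ again, find $\gamma<\kappa$ and $B\subseteq B_0$ of size $\mu$ such that $Y\setminus\gamma\subseteq A_{\beta,i}$ for all $\beta\in B$. Then $f$ has value $i$ on $B\times(Y\setminus\gamma)$.
\end{proof}

The pseudo-intersections will come from the usual iteration of generalized Mathias forcing, as in the arguments that increase $\mathfrak s_\kappa$. We give a version without bookkeeping, so that it will be computed correctly in the target of an embedding.

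\begin{lemma}\label{L.Mathias}
For inaccessible $\alpha$ and a cardinal $\lambda>\alpha$, there is a forcing $\MM(\alpha,\lambda)$ with the following properties.
\begin{enumerate}
\item It is ${<}\alpha$-directed closed and $\alpha^+$-c.c., and has size at most $2^\lambda$.
\item It forces that every centered family of at most $\lambda$ subsets of $\alpha$ has a pseudo-intersection.
\item Its definition gives the same poset in every inner model containing $H_{\lambda^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $\MM_\xi$ by recursion on $\xi\le\lambda^+$, and put $\MM(\alpha,\lambda)=\MM_{\lambda^+}$. An \emph{index} below $\xi$ is a pair $(\eta,\dot A)$, where $\eta<\xi$ and $\dot A$ is a nice $\MM_\eta$-name for a subset of $\lambda\times\alpha$. We regard $\dot A$ as naming a sequence $\langle\dot A_\beta\mid\beta<\lambda\rangle$ of subsets of $\alpha$.

A condition in $\MM_\xi$ is a function $p$ defined on fewer than $\alpha$ indices below $\xi$. Its values are pairs $(s,a)$, where the \emph{stem} $s\subseteq\alpha$ and the set $a\subseteq\lambda$ both have size less than $\alpha$. Put $q\le p$ if $\dom p\subseteq\dom q$ and, whenever $p(\eta,\dot A)=(s,a)$ and $q(\eta,\dot A)=(t,b)$, the stem $t$ end-extends $s$, we have $a\subseteq b$, and
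\[q{\restriction}\eta\Vdash t\setminus s\subseteq\dot A_\beta\quad\text{for all }\beta\in a.\]
Restriction is a projection from $\MM_\xi$ to $\MM_\eta$, as for any iteration.

The coordinatewise union of a directed set of fewer than $\alpha$ conditions is a lower bound for it. One checks this by induction on $\eta$, since each ordinal in a stem of the union already appears in a member of the directed set below any prescribed member. Two conditions whose stems agree on their common domain are compatible, so the $\Delta$-system lemma gives the $\alpha^+$-c.c. It follows by induction that every index and every condition belongs to $H_{\lambda^+}$. This proves (1). The statement $q{\restriction}\eta\Vdash\gamma\in\dot A_\beta$ just says that a certain antichain is predense below $q{\restriction}\eta$, so (3) follows as well.

For (2), let $H$ be generic and let $\langle A_\beta\mid\beta<\lambda\rangle\in V[H]$ enumerate a centered family. By the chain condition, this sequence has a nice $\MM_\eta$-name $\dot A$ for some $\eta<\lambda^+$. No sequences of ordinals of length less than $\alpha$ are added, so the family is centered in $V[H\cap\MM_\eta]$, and some $r\in H\cap\MM_\eta$ forces this.

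Let $X$ be the union of the stems at $(\eta,\dot A)$ of the conditions in $H$. Each $\beta$ eventually enters the second component at this index, so $X\setminus A_\beta$ is bounded. If $q\le r$ and $q(\eta,\dot A)=(s,a)$, we can extend $q{\restriction}\eta$ to force an arbitrarily large ordinal into $\bigcap_{\beta\in a}\dot A_\beta$, and then add that ordinal to $s$. So $X$ is unbounded.
\end{proof}

To destroy the Mahloness of an inaccessible $\alpha$, we use the standard forcing $\Sh_\alpha$. Its conditions are the closed bounded subsets of $\alpha$ containing no inaccessible cardinal, ordered by end-extension. It has size $\alpha$ and adds a club avoiding the inaccessible cardinals.

For $\delta<\alpha$, the conditions with maximum at least $\delta$ are dense. They also form a ${\le}\delta$-closed suborder. Indeed, the supremum of a strictly descending sequence of them, of limit length at most $\delta$, lies above $\delta$ and has cofinality at most $\delta$, so it may be added as the new maximum. Thus $\Sh_\alpha$ is ${\le}\delta$-strategically closed for every $\delta<\alpha$, and $\alpha$ remains inaccessible.

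We shall use three standard facts, for which see \cite{Cum}. The first two concern an Easton-support iteration $\langle\PP_\alpha\rangle$.
\begin{enumerate}
\item[(a)] If $\alpha$ is Mahlo and $|\PP_\gamma|<\alpha$ for all $\gamma<\alpha$, then $\PP_\alpha$ is $\alpha$-c.c.\ and has size at most $\alpha$.
\item[(b)] Suppose that $|\PP_{\gamma+1}|\le\delta$, and that all nontrivial stages after $\gamma$ lie above $\delta$ and are ${\le}\delta$-strategically closed. Then the tail of the iteration after $\gamma$ is ${\le}\delta$-strategically closed.
\item[(c)] If an inner model $M$ is closed under $\chi$-sequences and $G$ is $V$-generic for a forcing in $M$ of size at most $\chi$, then $M[G]$ is closed under $\chi$-sequences in $V[G]$.
\end{enumerate}

\section{The least Mahlo cardinal can satisfy the strong polarized relation}

We now prove the main theorem, allowing more than $\kappa^+$ rows.

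\begin{theorem}\label{T.Least}
Suppose that $\kappa<\lambda$ are cardinals with no inaccessible cardinal in $(\kappa,\lambda]$. Suppose that $j:V\to M$ is a $2^\lambda$-supercompactness embedding with critical point $\kappa$, and that $j(\ell)(\kappa)=\lambda$ for some $\ell:\kappa\to\kappa$. Then there is a forcing extension, preserving all cofinalities from $\kappa$ upward, in which $\kappa$ is the least Mahlo cardinal and $\pol{\mu}{\kappa}_\theta$ holds for all cardinals $\theta<\kappa$ and $\mu\le\lambda$ with $\cf\mu>\kappa$.
\end{theorem}

\noindent The main theorem is the case $\lambda=\kappa^+$ and $\ell(\alpha)=\alpha^+$. If $\kappa$ is supercompact, then a Laver function \cite{Lav78} provides $j$ and $\ell$ for every $\lambda$.

\begin{proof}
Let $\chi=2^\lambda$, so that $j(\kappa)>\chi$ and $M^\chi\subseteq M$. We may assume for every inaccessible $\alpha<\kappa$ that $\ell(\alpha)$ is a cardinal above $\alpha$ and below the next inaccessible cardinal. Replacing any other value by $\alpha^+$ does not change $j(\ell)(\kappa)$.

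Let $\PP$ be the Easton-support iteration of length $\kappa$ that forces with $\MM(\alpha,\ell(\alpha))*\dot\Sh_\alpha$ at each stage $\alpha$ that is Mahlo in $V$, and is trivial elsewhere. Let $G\subseteq\PP$ be $V$-generic, put $\MM=\MM(\kappa,\lambda)^{V[G]}$, and let $H\subseteq\MM$ be $V[G]$-generic. Our final model is $V[G][H]$. Since $\PP$ is $\kappa$-c.c., and $\MM$ is ${<}\kappa$-closed and $\kappa^+$-c.c., cofinalities from $\kappa$ upward are preserved.

We first check that $\kappa$ is the least Mahlo cardinal. Let $\alpha\le\kappa$ be Mahlo in $V$. Each earlier stage has size less than the next inaccessible cardinal, so $\PP_\alpha$ is $\alpha$-c.c.\ by (a). Every bounded subset of $\alpha$ that it adds is added by an initial segment of size less than $\alpha$. Hence $\alpha$ is inaccessible in $V[G_\alpha]$. The rest of the forcing adds no sequences of ordinals of length less than $\alpha$, so $\alpha$ is inaccessible in $V[G][H]$.

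If $\alpha<\kappa$, then $\Sh_\alpha$ ensures that $\alpha$ is no longer Mahlo. Forcing creates no new Mahlo cardinals, so there are none below $\kappa$. On the other hand, the Mahlo cardinals of $V$ form a stationary subset of $\kappa$. This set remains stationary under the $\kappa$-c.c.\ forcing $\PP$ and the ${<}\kappa$-closed forcing $\MM$, and its members remain inaccessible. So $\kappa$ is Mahlo in $V[G][H]$.

By lemma \ref{L.Mathias}, every centered family of at most $\lambda$ subsets of $\kappa$ has a pseudo-intersection in $V[G][H]$. In view of lemma \ref{L.Rectangle}, it therefore suffices to show that $\Sh_\kappa$, which has size $\kappa$, adds a selector for every coloring in $V[G][H]$ with fewer than $\kappa$ colors. So let $c\subseteq\Sh_\kappa$ be $V[G][H]$-generic. We shall find a suitable ultrafilter in $V[G][H][c]$ by Laver's lifting argument \cite{Lav78}.

By (c), the model $M[G]$ is closed under $\chi$-sequences in $V[G]$. It therefore computes $\MM(\kappa,\lambda)$ correctly, and $j(\PP)$ factors as
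\[\PP*\dot\MM*\dot\Sh_\kappa*\dot\PP_\tail.\]
The filter $G*H*c$ is $M$-generic for the first three factors. These together have size at most $\chi$, so $M[G][H][c]$ is closed under $\chi$-sequences in $V[G][H][c]$. There is no inaccessible cardinal of $M$ in $(\kappa,\chi]$, and so $\PP_\tail$ is ${\le}\chi$-strategically closed in $M[G][H][c]$ by (b). Force over $V[G][H][c]$ to add a generic $G_\tail\subseteq\PP_\tail$, and lift the embedding to $j:V[G]\to M[j(G)]$, where $j(G)=G*H*c*G_\tail$.

Fix in $V$ a $\chi$-sequence of names enumerating $\MM$. Both this sequence and its pointwise image under $j$ belong to $M$, and $G,H\in M[j(G)]$. Hence the pointwise image $j[H]$ belongs to $M[j(G)]$. It is a directed set of size at most $\chi<j(\kappa)$, so it has a lower bound in $j(\MM)$. Force below this bound to add a generic $H^*\subseteq j(\MM)$, and lift the embedding to
\[j:V[G][H]\to M[j(G)][H^*].\]

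Let $U=\{A\in P(\kappa)^{V[G][H]}\mid\kappa\in j(A)\}$. This is a uniform ultrafilter on the subsets of $\kappa$ in $V[G][H]$, closed under intersections of sequences in $V[G][H]$ of length less than $\kappa$. It remains to see that $U\in V[G][H][c]$.

The forcing $\PP_\tail*j(\dot\MM)$ is ${\le}\chi$-strategically closed in $M[G][H][c]$. That model contains every partial play of the relevant game from $V[G][H][c]$, so the same strategy works in $V[G][H][c]$. The forcing therefore adds no new subset to a set of size at most $\chi$. Since $V[G][H]$ has at most $\chi^\kappa=\chi$ subsets of $\kappa$, we conclude that $U\in V[G][H][c]$. Thus $\Sh_\kappa$ adds the required selectors, and lemma \ref{L.Rectangle} completes the proof.
\end{proof}

A weakly compact cardinal is a limit of Mahlo cardinals, so $\kappa$ is not weakly compact in this model. By Suzuki's theorem, we also have $\mathfrak s_\kappa\le\kappa$ there. The relation at an uncountable regular cardinal therefore does not require a large splitting number.

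\section{The least Mahlo cardinal can be the first cardinal to satisfy the relation}

With one more factor at each stage, we can restore the GCH below $\kappa$. The theorem of Erd\H os, Hajnal and Rado then rules out the relation at every smaller infinite cardinal.

\begin{theorem}\label{T.First}
If the GCH holds and $\kappa$ is $\kappa^{++}$-supercompact, then there is a forcing extension in which $\kappa$ is the least Mahlo cardinal, the GCH holds below $\kappa$, and $\pol{\kappa^+}{\kappa}_\theta$ holds for all $\theta<\kappa$. In this extension, $\kappa$ is the least infinite cardinal satisfying the strong polarized relation.
\end{theorem}

\begin{proof}
Follow the proof of theorem \ref{T.Least} with $\lambda=\kappa^+$, but at each Mahlo stage $\alpha<\kappa$ force with
\[\MM(\alpha,\alpha^+)*\dot\Sh_\alpha*\dot{\Col}(\alpha^+,\alpha^{++}).\]
This has size $\alpha^{++}$, and its last factor is ${\le}\alpha$-closed. At $\kappa$ we again force only with $\MM(\kappa,\kappa^+)$. As before, $\kappa$ is the least Mahlo cardinal in $V[G][H]$. The lifting argument now produces $U$ in $V[G][H][c][k]$, for any $c*k$ generic for $\Sh_\kappa*\dot{\Col}(\kappa^+,\kappa^{++})$.

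Let $f:\kappa^+\times\kappa\to\theta$ be in $V[G][H]$. In $V[G][H][c]$, let $\dot U$ be a name for $U$ in the collapse forcing. Since that forcing is ${\le}\kappa$-closed, we can build a descending sequence $\langle r_\beta\mid\beta<\kappa^+\rangle$ and a function $\sigma$ with
\[r_\beta\Vdash A_{\beta,\sigma(\beta)}\in\dot U.\]
If $b\subseteq\kappa^+$ has size less than $\kappa$, then $b$ and $\sigma{\restriction}b$ are in $V[G][H]$, and $r_{\sup b}$ forces $\bigcap_{\beta\in b}A_{\beta,\sigma(\beta)}$ into $\dot U$. This intersection is therefore unbounded. So $\Sh_\kappa$ alone adds a selector for $f$, and lemma \ref{L.Rectangle} applies.

Finally, let $\delta<\kappa$ be an infinite cardinal of $V[G][H]$. By (b), all new subsets of $\delta$ are added by the stages up to and including $\delta$. We distinguish four cases, in which a stage means a nontrivial stage.
\begin{itemize}
\item If $\delta$ is a stage, then the collapse at that stage forces $2^\delta=\delta^+$.
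\item If $\delta=\alpha^+$ for a stage $\alpha$, then $\PP_{\alpha+1}$ has size $(\alpha^{++})^V$ and collapses that cardinal to $\delta$. Counting nice names gives $2^\delta\le(\alpha^{+++})^V\le\delta^+$.
\item If $\delta$ is a limit of stages and has cofinality $\nu<\delta$ in $V$, then $\delta$ remains a strong limit, so $2^\delta=\delta^\nu$. By (b), all $\nu$-sequences of ordinals are added by an initial segment of size less than $\delta$. Hence $\delta^\nu\le(\delta^+)^V$.
\item In every other case, the stages up to $\delta$ form a forcing of size at most $\delta$, and so $2^\delta\le(\delta^+)^V$.
\end{itemize}
Thus the GCH holds below $\kappa$.
\end{proof}

\section{Making every Mahlo cardinal satisfy the relation}

Only a bounded amount of supercompactness was needed at $\kappa$, so the construction can be repeated along a class of cardinals.

\begin{theorem}\label{T.Every}
Let $W$ be a class of cardinals with no inaccessible limit point, such that each $\kappa\in W$ is $2^{\kappa^+}$-supercompact. Then there is a class forcing extension whose Mahlo cardinals are exactly the members of $W$, and in which $\pol{\kappa^+}{\kappa}_\theta$ holds for all $\kappa\in W$ and $\theta<\kappa$. This extension has no weakly compact cardinals.
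\end{theorem}

\begin{proof}
Use the Easton-support class iteration that is nontrivial only at the Mahlo cardinals $\alpha$ of $V$. It forces with $\MM(\alpha,\alpha^+)$ if $\alpha\in W$, and with $\MM(\alpha,\alpha^+)*\dot\Sh_\alpha$ otherwise. Its tails are increasingly strategically closed, so it preserves ZFC. No cardinal outside $W$ is Mahlo in the extension.

Fix $\kappa\in W$ and a $2^{\kappa^+}$-supercompactness embedding $j$ for $\kappa$. Since $W\cap\kappa$ is bounded in $\kappa$, we have $j(W\cap\kappa)=W\cap\kappa$. Stage $\kappa$ of $j(\PP_\kappa)$ is therefore $\MM(\kappa,\kappa^+)*\dot\Sh_\kappa$. The proof of theorem \ref{T.Least} now shows that after stage $\kappa$ the cardinal $\kappa$ is Mahlo and satisfies the relation. The later stages add no subsets of $\kappa^+$, so they preserve both facts.

A weakly compact cardinal of the extension would be a limit of Mahlo cardinals. It would thus be an inaccessible limit point of $W$, and there are none.
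\end{proof}

\section{Successor cardinals cannot satisfy the relation for all colors}

We turn to the negative results, which are theorems of ZFC. Recall that $\mathfrak b_\kappa$ is the least size of a subset of ${}^\kappa\kappa$ that is unbounded in the order $<^*$ of eventual domination. The proof splits according to the value of $\mathfrak b_\kappa$. The first case colors the gaps of a fast sequence of clubs, in the spirit of the proof by Raghavan and Shelah \cite{RS} that $\mathfrak s_\kappa\le\mathfrak b_\kappa$. The second extends the familiar way of obtaining almost disjoint functions from a bounded chain (compare \cite{DL}).

\begin{lemma}\label{L.StepUp}
Let $\kappa$ be an uncountable regular cardinal, and let $\nu$ be a cardinal with $2\le\nu<\kappa$ and $\kappa^\nu=\kappa$. Suppose that $d:\kappa\times\kappa\to\theta$ has the following property: for every $Y\in[\kappa]^\nu$ there is $\delta(Y)<\kappa$ such that $d(\gamma,\cdot)$ is nonconstant on $Y$ whenever $\gamma\ge\delta(Y)$. Then $\npol{\kappa^+}{\kappa}_\theta$.
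\end{lemma}

\begin{proof}
Fix a $<^*$-increasing sequence $\langle g_\beta\mid\beta<\kappa^+\rangle$ in ${}^\kappa\kappa$. If $\mathfrak b_\kappa=\kappa^+$, choose it to be unbounded.

Suppose first that $\mathfrak b_\kappa=\kappa^+$. Let $C_\beta$ be the club of ordinals below $\kappa$ that are closed under $g_\beta$, including $0$. Let $n_\beta(\alpha)$ be the least element of $C_\beta$ above $\alpha$, so that $g_\beta(\alpha)<n_\beta(\alpha)$. Define
\[f(\beta,\alpha)=d(n_\beta(\alpha),\alpha),\]
and assume toward a contradiction that $f$ is constant on $B\times X$, where $|B|=\kappa^+$ and $|X|=\kappa$.

For $\gamma<\kappa$, let $Y_\gamma$ consist of the first $\nu$ elements of $X$ above $\gamma$. Choose a nondecreasing $h:\kappa\to\kappa$ with $h(\gamma)>\sup Y_\gamma$ and $h(\gamma)\ge\delta(Y_\gamma)$ for all $\gamma$. We claim that $n_\beta(\gamma)<h(\gamma)$ whenever $\beta\in B$. Otherwise $n_\beta(\alpha)=n_\beta(\gamma)$ for all $\alpha\in Y_\gamma$. Then $d(n_\beta(\gamma),\cdot)$ agrees with $f(\beta,\cdot)$ on $Y_\gamma$ and so is constant there, although $n_\beta(\gamma)\ge\delta(Y_\gamma)$. This proves the claim. Consequently $g_\beta(\gamma)<h(\gamma)$ for all $\beta\in B$ and all $\gamma$. Since $B$ is cofinal in $\kappa^+$, the function $h$ bounds the whole sequence, a contradiction.

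Now suppose that $\mathfrak b_\kappa>\kappa^+$. For $b\in[\kappa^+]^\nu$, the set
\[Y_{b,\alpha}=\{g_\beta(\alpha)\mid\beta\in b\}\]
has size $\nu$ for all sufficiently large $\alpha$, because $\kappa$ is regular. Put $h_b(\alpha)=\delta(Y_{b,\alpha})$ for these $\alpha$, and $h_b(\alpha)=0$ otherwise. There are only $(\kappa^+)^\nu=\kappa^+$ sets $b$, so a single function $h$ eventually dominates every $h_b$. Define
\[f(\beta,\alpha)=d(h(\alpha),g_\beta(\alpha)).\]
For each $b\in[\kappa^+]^\nu$, the function $f(\cdot,\alpha)$ is nonconstant on $b$ for all sufficiently large $\alpha$. So $f$ is not constant even on a rectangle with $\nu$ rows and $\kappa$ columns.
\end{proof}

\begin{theorem}\label{T.Successor}
Let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item $\npol{\mu^{++}}{\mu^+}_\mu$.
\item If $2^\mu=\mu^+$, then $\npol{\mu^{++}}{\mu^+}_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
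Let $\kappa=\mu^+$. For (1), choose $d:\kappa\times\kappa\to\mu$ so that each $d(\gamma,\cdot)$ is injective on $\gamma$. Lemma \ref{L.StepUp} applies with $\nu=2$ and $\delta(Y)=\max Y+1$.

For (2) we use the diagonalization of \cite{EHR}, one cardinal lower than usual. We have $\kappa^\mu=\kappa$, so we may enumerate $[\kappa]^\mu$ as $\langle Y_\xi\mid\xi<\kappa\rangle$. Fix $\gamma<\kappa$. There are at most $\mu$ sets $Y_\xi$ with $\xi<\gamma$, each of size $\mu$. By a recursion of length at most $\mu$, choose two points from each of them without ever repeating a point. Let $d(\gamma,\cdot):\kappa\to2$ give different colors to the two points of each pair. Lemma \ref{L.StepUp} applies with $\nu=\mu$ and $\delta(Y_\xi)=\xi+1$.
\end{proof}

Part (2) makes no assumption about $2^{\mu^+}$, which is the hypothesis in the theorem of Erd\H os, Hajnal and Rado. Two questions remain, and we have not been able to settle either. Can the strong polarized relation hold at an inaccessible cardinal that is not Mahlo? Can it hold, for two colors, at a successor cardinal $\mu^+$ with $2^\mu>\mu^+$?

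\begin{thebibliography}{CGHS15}

\bibitem[CGHS15]{CGHS} B. Cody, M. Gitik, J. D. Hamkins and J. A. Schanker, \emph{The least weakly compact cardinal can be unfoldable, weakly measurable and nearly $\theta$-supercompact}, Arch. Math. Logic 54 (2015), 491--510; arXiv:1305.5961.

\bibitem[Cum10]{Cum} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[DL89]{DL} H.-D. Donder and J.-P. Levinski, \emph{Some principles related to Chang's conjecture}, Ann. Pure Appl. Logic 45 (1989), 39--101.

\bibitem[EHR65]{EHR} P. Erd\H os, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\bibitem[Gar26]{Gar} S. Garti, \emph{Quadruples and cubes}, arXiv:2609.11239, 2026.

\bibitem[GS12]{GS12} S. Garti and S. Shelah, \emph{A strong polarized relation}, J. Symbolic Logic 77 (2012), 766--776.

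\bibitem[GS14]{GS14} S. Garti and S. Shelah, \emph{Partition calculus and cardinal invariants}, J. Math. Soc. Japan 66 (2014), 425--434.

\bibitem[Kun78]{Kun} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978), 65--76.

\bibitem[Lav78]{Lav78} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.

\bibitem[Lav82]{Lav82} R. Laver, \emph{An $(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal on $\omega_1$}, in Logic Colloquium '80, North-Holland, 1982, 173--180.

\bibitem[RS17]{RS} D. Raghavan and S. Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. 237 (2017), 187--200.

\bibitem[Suz93]{Suz} T. Suzuki, \emph{On splitting numbers}, S\=urikaisekikenky\=usho K\=oky\=uroku, 1993.

\bibitem[Zap97]{Zap} J. Zapletal, \emph{Splitting number at uncountable cardinals}, J. Symbolic Logic 62 (1997), 35--42.

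\end{thebibliography}

\end{document}
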